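\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hP}{\hat{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Convergence Time of Online Linear Extractors\\ and of Affine Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An online linear extractor keeps an $n$--bit state and updates it by the rule
$S\leftarrow AS+X$, where $A$ is a fixed binary matrix and the inputs are
independent samples of an unknown source of min--entropy $k$. Dodis, Guo,
Stephens--Davidowitz and Xie proved that if $A$ has no nontrivial invariant
subspace, then the state is nearly uniform after $\tilde{O}(n^2(k+1)/k^2)$
steps. We show that $O(n\log n/\min\{k,1\})$ steps suffice for every such
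matrix, and that some of these matrices need that many when $k\le\log(n/2)$.
We also find the order of the convergence time of the best matrices, and its
leading constant as $k\to0$, and we give explicit matrices that converge in
$O(n)$ steps for constant $k$. The main bound holds for every invertible matrix
over every prime field and for every input distribution. Its constant is optimal
over $\F_2$, and it determines exactly how much entropy an arbitrary invertible
binary matrix accumulates.
\end{abstract}

\section*{I. Introduction}

We consider the model of entropy accumulation of Dodis, Guo,
Stephens--Davidowitz and Xie \cite{DGSX21}. A device holds a state
$S\in\F_2^n$. Whenever a sample $X\in\F_2^n$ arrives, it replaces the state by
$AS+X$, where $A$ is a fixed matrix. The samples are independent and have a
common distribution, of which we know only that its min--entropy is at least $k$.
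There is no seed and no memory besides the state. The state should become nearly
uniform, and it should do so quickly.

It is shown in \cite{DGSX21} that the state converges to uniform for all sources
of positive entropy if and only if $A$ has no nontrivial invariant subspace, and
that $\tilde{O}(n^2(k+1)/k^2)$ steps then suffice. For constant $k$, this bound is
quadratic in $n$, whereas the evident lower bound is linear. To our knowledge, the
gap has not been narrowed since. For other matrices, \cite{DGSX21} gives a
sufficient condition for the state to accumulate a prescribed amount of entropy,
and applies it to the cyclic shift.

In probability theory, the same recursion is called an affine random walk. It is
the high--dimensional version of the process of Chung, Diaconis and Graham
\cite{CDG87}; see \cite{CD20} for an overview. Diaconis and Graham \cite{DG92}
obtained sharp rates for a particular triangular matrix driven by one noisy bit,
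by means of the weight enumerator of an associated code. Diaconis, He and Isaacs
\cite[Proposition 2.6]{DHI20} showed that no invertible matrix slows down, in
$L^2$, the lazy coordinate--flipping walk. Both works concern specific input
distributions.

Our aim is to close the gap between $n$ and $n^2$. We prove that every affine
random walk on $\F_2^n$ mixes within about $(n\ln n)/(2\theta)$ steps, where
$\theta$ is the least probability with which the difference of two inputs leaves a
proper invariant subspace. This gives $O(n\log n/\min\{k,1\})$ steps for every
matrix of \cite{DGSX21}, and it identifies the limiting entropy for every other
invertible matrix. We then show that the factor $\log n$ is necessary for some
matrices, and that it disappears for almost all multiplication maps of the field
$\F_{2^n}$. As the entropy of the source tends to zero, these maps are, to first
order, as fast as any extractor, linear or not.

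Sections II and III fix the notation and the model. Section IV treats arbitrary
matrices, with upper and lower bounds. Section V treats well--chosen matrices, and
Section VI extends the bounds to an adversary with side information.

\section*{II. Notation Conventions}

The letter $p$ denotes a prime, and $\langle w,x\rangle=\sum_jw_jx_j$ is the
standard bilinear form on $\F_p^n$. A subspace $M$ is {\it invariant} under a
matrix $A$ if $AM\subseteq M$. An invertible matrix is {\it irreducible} if its
only invariant subspaces are $\{0\}$ and the whole space. In that case, the
transpose $A^\top$ is irreducible as well.

We write $\log$ for the binary logarithm, $\ln$ for the natural one, and
$[x]_+=\max\{x,0\}$. The binary entropy function is $h(\cdot)$, and $h^{-1}$ is
its inverse on $[0,1/2]$. For a distribution $P$ on $\F_p^n$, the min--entropy and
the Fourier transform are
\[
H_\infty(P)=-\log\max_xP(x),\qquad
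\hP(w)=\sum_xP(x)e^{2\pi\sqrt{-1}\langle w,x\rangle/p}.
\]
With an entropy level $k>0$, we always associate the number
\[
\eta=1-2^{-k},
\]
which is of the order of $\min\{k,1\}$. The error parameter $\eps$ lies in
$(0,1)$. Constants in $O(\cdot)$ are absolute, unless a parameter is declared
fixed.

\section*{III. Setup and Objectives}

Let $A$ be an invertible $n\times n$ matrix over $\F_p$, and let $X_1,X_2,\ldots$
be i.i.d.\ with distribution $P$ on $\F_p^n$. The state evolves as
\[
S_t=AS_{t-1}+X_t .
\]
A fixed initial state only translates $S_t$, so we take $S_0=0$. After
renumbering the inputs, $S_T=\sum_{i=0}^{T-1}A^iX_i$. Let $P_T$ be the
distribution of $S_T$, and let $d_T$ be its total variation distance from the
uniform distribution. The uniform distribution is stationary, so $d_T$ is
non--increasing. Parseval's identity with the Cauchy--Schwarz inequality, and
Fourier inversion, give the standard bounds
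\begin{equation}
\label{std}
4d_T^2\le\sum_{w\ne0}|\hP_T(w)|^2,\qquad
\max_xP_T(x)\le p^{-n}\sum_w|\hP_T(w)|.
\end{equation}

Let $V=X-X'$, where $X$ and $X'$ are independent with distribution $P$, and put
$\psi(x)=1-\cos(2\pi x/p)$ for $x\in\F_p$. Since
$|\hP(w)|^2=1-\E\psi(\langle w,V\rangle)$ and $1-z\le e^{-z}$,
\begin{equation}
\label{basic}
|\hP_T(w)|^2=\prod_{i=0}^{T-1}\big|\hP((A^\top)^iw)\big|^2
\le\exp\Big\{-\sum_{i=0}^{T-1}\E\,\psi(\langle w,A^iV\rangle)\Big\}.
\end{equation}
For $1\le\ell\le n$, define the {\it escape probability}
\[
\theta_\ell=\min\big\{\Pr\{V\notin M\}:\ M\mbox{ is invariant under }A,\
\dim M<\ell\big\},
\]
and let $\theta=\theta_n$. If $p=2$ and $H_\infty(P)\ge k$, then every subspace
$M$ satisfies
\begin{equation}
\label{coset}
\Pr\{V\in M\}=\Pr\{X\in X'+M\}\le2^{\dim M-k}.
\end{equation}

For $p=2$, the {\it convergence time} $T(A,k,\eps)$ is the least $T$ such that
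$d_T\le\eps$ for all $P$ with $H_\infty(P)\ge k$. We wish to find (i) how large it
can be for an irreducible matrix, (ii) how small it can be for any matrix, and
(iii) how much entropy is accumulated, and how fast, when $A$ is not irreducible.

\section*{IV. Analysis for an Arbitrary Matrix}

\subsection*{A. The Universal Bound}

Define
\[
Z_p(u)=\sum_{x\in\F_p}e^{-u\psi(x)},\qquad\mbox{so that}\qquad Z_2(u)=1+e^{-2u}.
\]

\begin{theorem}
\label{main}
Let $A$ be invertible over $\F_p$, let $P$ be arbitrary, and let
$1\le\ell\le n\le T$. Put $\gamma=\theta_\ell(T-n+1)/n$. Then, for $s\in\{1,2\}$,
\[
\sum_w|\hP_T(w)|^s\le p^{n-\ell}\,[Z_p(s\gamma/2)]^\ell .
\]
\end{theorem}

\begin{corollary}
\label{cor}
Let $A$ be invertible.

\noindent(a) If $\theta>0$, then $d_T\le\eps$ whenever
\[
T\ge n-1+\frac{n}{2\theta}\ln\frac{n}{\eps^2}\quad(p=2),\qquad
T\ge n-1+\frac{p^2n}{8\theta}\ln\frac{4n}{\eps^2}\quad(\mbox{any }p).
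\]

\noindent(b) If $p=2$ and $A$ is irreducible, then
\[
T(A,k,\eps)\le n+\frac{n}{2\eta}\ln\frac{n}{\eps^2}.
\]

\noindent(c) Let $p=2$, $0<k\le n$ and $0<\delta<1$. Among the dimensions of the
invariant subspaces of $A$, let $L$ be the least one that is at least $k$, and let
$\kappa$ be the largest one below $k$. If $H_\infty(P)\ge k$, then
\[
H_\infty(P_T)\ge L-\delta\qquad\mbox{whenever}\qquad
T\ge n-1+\frac{n\ln(2n/\delta)}{1-2^{\kappa-k}} .
\]
Conversely, there is a source with $H_\infty(P)\ge k$ for which
$H_\infty(P_T)=L$ for all $T\ge1$.
\end{corollary}

We make several comments and then turn to the proofs.\\

\noindent
1. The dependence on $\theta$ cannot be avoided. If $M$ attains the minimum that
defines $\theta$, then some coset of $M$ has probability at least $1-\theta$.
Hence $S_T$ lies in a fixed coset of $M$ with probability at least $(1-\theta)^T$,
and $d_T\ge(1-\theta)^T-1/p$. In particular, the walk converges to uniform if and
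only if $\theta>0$.\\

\noindent
2. The analysis in \cite{DGSX21} rests on a bound for a product of Fourier
coefficients. A bound on the largest coefficient alone cannot give less than order
$n^2$ steps: in the examples of Subsection IV.C, that coefficient decays only like
$e^{-O(T/n)}$, and there are $2^n$ frequencies. Theorem \ref{main} gains a factor
of almost $n$ because it also shows that few frequencies decay slowly.\\

\noindent
3. By the primary decomposition, the dimensions of the invariant subspaces of $A$
are exactly the degrees of the divisors of its characteristic polynomial. Part (c)
therefore says that $A$ condenses min--entropy $k$ to the least such degree that
is at least $k$, and no further. For example, if $n$ is an odd prime, the cyclic
shift condenses any $k>1$ to at least the multiplicative order of $2$ modulo $n$.
When that order is $n-1$, this is the example of \cite{DGSX21}.\\

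The proof of Theorem \ref{main} uses two lemmas. The first is the main step. It
says that a subspace which contains most of the orbit of each vector in a set must
contain most of the invariant subspace generated by that set. For a subspace $W$
and a vector $v$, let
\[
N_W(v)=|\{i:\ 0\le i<T,\ A^iv\notin W\}| .
\]

\begin{lemma}
\label{orbit}
Let $T\ge n$ and $c\ge0$, and let $G$ be a set of vectors with $N_W(v)\le c$ for
all $v\in G$. If $M$ is the smallest invariant subspace containing $G$, then
\[
\dim(M+W)-\dim W\le\frac{cn}{T-n+1}.
\]
\end{lemma}

\noindent{\it Proof.}
Choose $v_1,\ldots,v_m\in G$ so that the smallest invariant subspaces $M_j$
containing $v_1,\ldots,v_j$ increase strictly from $M_0=\{0\}$ to $M_m=M$. Put
\[
e_j=\dim M_j-\dim M_{j-1},\qquad r_j=\dim(M_j+W)-\dim(M_{j-1}+W).
\]
The matrix $A$ induces an invertible map on $M_j/M_{j-1}$, and the orbit of $v_j$
spans this quotient. Hence $v_j,Av_j,\ldots,A^{e_j-1}v_j$ is a basis of the
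quotient, and so is its image under any power of $A$. It follows that any $e_j$
consecutive vectors of the orbit span $M_j+W$ modulo $M_{j-1}+W$. At least $r_j$ of
them thus lie outside $M_{j-1}+W$, and so outside $W$. The range $0\le i<T$
contains $\lfloor T/e_j\rfloor\ge(T-n+1)/e_j$ disjoint blocks of $e_j$ consecutive
indices. Therefore,
\[
c\ge N_W(v_j)\ge r_j(T-n+1)/e_j .
\]
Summing $r_j\le ce_j/(T-n+1)$ over $j$ proves the lemma, as $\sum_je_j\le n$.
$\Box$\\

The second lemma is a fractional form of Edmonds' base packing theorem
\cite{Edmonds65}. We include its standard short proof.

\begin{lemma}
\label{pack}
Let $\gamma\ge0$ and $1\le\ell\le n$. Let $y:\F_p^n\to[0,\infty)$ satisfy
$\sum_{u\notin W}y(u)\ge\gamma[\ell-\dim W]_+$ for every subspace $W$. Then there
is a random set $B$ of $\ell$ linearly independent vectors such that
$\gamma\Pr\{u\in B\}\le y(u)$ for all $u$.
\end{lemma}

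\noindent{\it Proof.}
By the minimax theorem, it suffices to find, for each cost function
$c:\F_p^n\to[0,\infty)$, an independent set $B$ of size $\ell$ with
$\gamma\sum_{u\in B}c(u)\le\sum_uy(u)c(u)$. Build $B$ by repeatedly adding a
cheapest vector outside the span of those already chosen. Let $W_t$ be the span of
$\{u:\ c(u)\le t\}$. Exactly $[\ell-\dim W_t]_+$ members of $B$ cost more than $t$,
and every vector outside $W_t$ costs more than $t$. Hence,
\[
\gamma\sum_{u\in B}c(u)=\gamma\int_0^\infty[\ell-\dim W_t]_+\,dt
\le\int_0^\infty\sum_{u:\,c(u)>t}y(u)\,dt=\sum_uy(u)c(u).\qquad\Box
\]

\noindent{\it Proof of Theorem \ref{main}.}
Let $y(u)=\sum_{i=0}^{T-1}\Pr\{A^iV=u\}$, so that
$\sum_{u\notin W}y(u)=\E N_W(V)$. We check the hypothesis of Lemma \ref{pack}.
Let $W$ be a subspace with $r=\ell-\dim W>0$, and set
\[
G=\{v:\ N_W(v)<r(T-n+1)/n\}.
\]
Let $M$ be the smallest invariant subspace containing $G$. Lemma \ref{orbit}, with
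$c=\max_{v\in G}N_W(v)$, gives
\[
\dim M\le\dim(M+W)<\dim W+r=\ell .
\]
Thus $\Pr\{V\notin G\}\ge\Pr\{V\notin M\}\ge\theta_\ell$, and so
$\E N_W(V)\ge\theta_\ell\,r(T-n+1)/n=\gamma r$, as required.

Let $B$ be the random set given by Lemma \ref{pack}. It does not depend on $w$. By
(\ref{basic}), the non--negativity of $\psi$, and Jensen's inequality,
\begin{align*}
|\hP_T(w)|^s&\le\exp\Big\{-\frac s2\sum_uy(u)\psi(\langle w,u\rangle)\Big\}\\
&\le\exp\Big\{-\frac{s\gamma}2\,\E\sum_{u\in B}\psi(\langle w,u\rangle)\Big\}
\le\E\prod_{u\in B}e^{-s\gamma\psi(\langle w,u\rangle)/2}.
\end{align*}
For every realization of $B$, the map $w\mapsto(\langle w,u\rangle)_{u\in B}$ takes
each value in $\F_p^\ell$ exactly $p^{n-\ell}$ times. The sum of the last product
over $w$ is therefore $p^{n-\ell}[Z_p(s\gamma/2)]^\ell$. $\Box$\\

\noindent{\it Proof of Corollary \ref{cor}.}
For (a), take $\ell=n$ and $s=2$. By (\ref{std}), $4d_T^2\le[Z_p(\gamma)]^n-1$. If
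$Z_p(\gamma)\le1+\eps^2/n$, this is at most $e^{\eps^2}-1\le4\eps^2$. For $p=2$,
the condition holds once $\gamma\ge\frac12\ln(n/\eps^2)$. For general $p$, we have
$\psi(x)\ge8x^2/p^2$ for integers $|x|\le p/2$. Hence
$Z_p(\gamma)\le1+4e^{-8\gamma/p^2}$ whenever $e^{-8\gamma/p^2}\le1/2$, and
$\gamma\ge(p^2/8)\ln(4n/\eps^2)$ suffices.

For (b), the only proper invariant subspace is $\{0\}$, so $\theta\ge\eta$ by
(\ref{coset}).

For (c), take $\ell=L$ and $s=1$. An invariant subspace of dimension below $L$ has
dimension at most $\kappa$, so $\theta_L\ge1-2^{\kappa-k}$ by (\ref{coset}). By
(\ref{std}),
\[
H_\infty(P_T)\ge L-L\log(1+e^{-\gamma})\ge L-2ne^{-\gamma}\ge L-\delta .
\]
For the converse, let $P$ be uniform on an invariant subspace of dimension $L$.
$\Box$

\subsection*{B. Sources of High Entropy}

For large $k$, the bound improves. We combine Theorem \ref{main} with an estimate
for products of Fourier coefficients at linearly independent frequencies. The idea
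of such an estimate is due to \cite{DGSX21}, and we derive the two forms that we
need.

\begin{theorem}
\label{high}
Let $p=2$, let $A$ be irreducible, and let $1\le k\le n$.

\noindent(a) We have
\[
T(A,k,\eps)=O\left(n\log\frac{2n}{k}\cdot\Big[1+\frac{\log(1/\eps)}{k}\Big]\right).
\]
(b) If $m$ is a positive integer with $3(n-k)\le m\le n$, then
$4d_{m+1}^2\le2^{n-k-m}$ for every $P$ with $H_\infty(P)\ge k$.
\end{theorem}

\noindent{\it Proof.}
Fix $w\ne0$ and $1\le m\le n$. Any $m$ consecutive vectors $w_1,\ldots,w_m$ in the
orbit of $w$ under $A^\top$ are linearly independent. Hence the bits
$\langle w_i,X\rangle$ have joint min--entropy at least $k-(n-m)$. Write
$|\hP(w_i)|=1-2q_i$ with $q_i\le1/2$. Subadditivity of the Shannon entropy gives
\begin{equation}
\label{subadd}
\sum_{i=1}^mh(q_i)\ge k-n+m .
\end{equation}

For (a), take $m=n$ and put $j=nh^{-1}(k/n)$. By (\ref{subadd}) and the concavity
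of $h$, we have $\sum_iq_i\ge j$. Every $n$ consecutive steps thus multiply
$|\hP_T(w)|^2$ by at most $e^{-4j}$. Let $J_1=\lceil\ln(n/j)\rceil$ and
$J_2=\lceil\ln(1/\eps)/j\rceil$. Since $\theta\ge1/2$, Theorem \ref{main} gives
\[
\sum_w|\hP_{n(J_1+1)}(w)|^2\le(1+e^{-J_1})^n\le e^j .
\]
At time $T=n(J_1+J_2+1)$, therefore, $4d_T^2\le e^{j-4jJ_2}\le\eps^3$. The
inequalities $h(x)\le2\sqrt x$ and $h(x)\le x\log(e/x)$ give $n/j\le4n^2/k^2$ and
$j\ge k/\log(4en^2/k^2)$, which yields the stated order.

For (b), Pinsker's inequality reads $(1-2q)^2\le2\ln2\cdot[1-h(q)]$. Together with
(\ref{subadd}) and the inequality of the arithmetic and geometric means, it gives
\[
\prod_{i=1}^m|\hP(w_i)|^2\le\left[\frac{2(n-k)\ln2}{m}\right]^m\le2^{-m}.
\]
Apply this to the factors $i=1,\ldots,m$ in (\ref{basic}). By Parseval's identity,
the factor $i=0$ sums over $w$ to at most $2^{n-k}$. $\Box$

\subsection*{C. Tightness}

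\begin{theorem}
\label{tight}
Let $p=2$, fix $\delta\in(0,1)$, and let $n\to\infty$.

\noindent(a) Let $A$ be the cyclic shift. For $0<\rho<1$, let $P$ put mass $1-\rho$
on $0$ and mass $\rho/n$ on each unit vector. Then $\theta\ge2\rho(1-\rho)$, and
$d_T\to1$ if $T\le(1-\delta)(n\ln n)/(4\rho)$.

\noindent(b) For $n=2\cdot3^j$, there is an irreducible $A$ with the following
property. For every $0<k\le\log(n/2)$, some source with $H_\infty(P)\ge k$ has
$d_T\to1$ if $T\le(1-\delta)\,n\ln(n/2)/(8\eta)$.
\end{theorem}

In part (a), the mixing time is at least $(1-\delta)(1-\rho)(n\ln n)/(2\theta)$.
Letting $\delta$ and $\rho$ be small shows that the constant $1/2$ in Corollary
\ref{cor}(a) is optimal. Part (b) shows that Corollary \ref{cor}(b) is optimal up to
a factor of $4+o(1)$, for these $n$ and $k$ and fixed $\eps$. For larger $k$, we
determine the convergence time of the worst irreducible matrix only up to the
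factor $\log(2n/k)$ of Theorem \ref{high}(a).\\

\noindent{\it Proof of Theorem \ref{tight}.}
We use the usual second moment argument for the hypercube \cite[Chapter
3]{Diaconis88}. Suppose that $\F_2^n$ is a direct sum of $m\ge4$ nonzero subspaces
that $A$ permutes. Suppose also that $X$ is zero with probability $1-\rho$, and
otherwise lies in a uniformly chosen summand. For each $s$, fix a nonzero linear
functional $\lambda_s$ of the $s$--th component, and let
$\chi_s=(-1)^{\lambda_s(S_T)}$. The probabilities
$a_{is}=\Pr\{\lambda_s(A^iX)=1\}$ are at most $\rho/m$, and for a given $i$ these
events are disjoint. Hence, for $s\ne s'$,
\begin{align*}
\E\chi_s&=\prod_i(1-2a_{is})\ge(1-2\rho/m)^T=:\mu,\\
\E\chi_s\chi_{s'}&=\prod_i(1-2a_{is}-2a_{is'})\le\E\chi_s\cdot\E\chi_{s'} .
\end{align*}
Thus $\sum_s\chi_s$ has mean at least $m\mu$ and variance at most $m$. Under the
uniform distribution, it has mean $0$ and variance $m$. Chebyshev's inequality at
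the threshold $m\mu/2$ gives $d_T\ge1-8/(m\mu^2)$. If
$T\le(1-\delta)(m\ln m)/(4\rho)$, then $\mu^2\ge m^{-(1-\delta)/(1-2/m)}$. So
$d_T\to1$ as $m\to\infty$, uniformly in $\rho$.

For (a), the summands are the coordinate axes and $m=n$. No proper invariant
subspace contains a unit vector, and $V$ is a unit vector with probability
$2\rho(1-\rho)$.

For (b), let $m=3^j$. The cyclotomic polynomial $x^{2m}+x^m+1$ is irreducible over
$\F_2$, because $2$ is a primitive root modulo every power of $3$. Let $A$ be
multiplication by one of its roots, $\alpha$, in $\F_{2^n}$. Then $\alpha^m$
generates $\F_4$, and $A$ permutes the summands of
$\F_{2^n}=\bigoplus_{s<m}\alpha^s\F_4$. Let $P$ put mass $1-\eta$ on $0$ and mass
$\eta/m$ on each $\alpha^s$, $0\le s<m$. All these masses are at most $2^{-k}$.
$\Box$

\section*{V. Analysis for a Well--Chosen Matrix}

In this section, $p=2$. We identify $\F_2^n$ with $F=\F_{2^n}$ and index the
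characters by $x\mapsto(-1)^{\Tr(wx)}$, where $\Tr$ is the trace to $\F_2$. Let
$A_\alpha$ be multiplication by $\alpha$. It is irreducible when $\alpha\ne0$ has
degree $n$ over $\F_2$.

\begin{theorem}
\label{best}
(a) For all but at most $n2^{0.94n}+2^{n/2+1}$ elements $\alpha\in F$, the matrix
$A_\alpha$ is irreducible and, simultaneously for all $k$ and $\eps$,
\[
T(A_\alpha,k,\eps)\le2n+\frac{5}{\eta}\Big(n\ln2+2\ln\frac1\eps\Big).
\]
(b) Given a large integer $N$, one can compute deterministically, in time
polynomial in $N$, an integer $n=(1+o(1))N$ and an irreducible $n\times n$ companion
matrix $A$, whose polynomial has $O(\log n)$ nonzero terms, such that for all $k$
and $\eps$,
\[
T(A,k,\eps)=O\left(\frac n\eta\Big[1+\frac{\log(1/\eps)}{\log n}\Big]\right).
\]
(c) Fix $0<k<1$ and $\eps$, and let $n\to\infty$. For a fraction $1-o(1)$ of all
$\alpha\in F$,
\[
T(A_\alpha,k,\eps)\le\frac{n}{\eta\log(e/(4\eta))}+2n+O(1).
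\]
\end{theorem}

The following comments show that these bounds are of the optimal order. The lower
bounds in them are elementary, and we do not claim them as new.\\

\noindent
1. Every matrix $A$ admits a complete flag $U_1\subset\cdots\subset U_n$ with
$AU_j\subseteq U_{j+1}$. Indeed, if $U_j=U_{j-1}+\mathrm{span}\{v\}$, take any
$U_{j+1}$ of dimension $j+1$ that contains $U_j$ and $Av$. If $X$ is uniform on
$U_{\lceil k\rceil}$, then $S_T\in U_{\lceil k\rceil+T-1}$. Hence
$T(A,k,\eps)\ge n-\lceil k\rceil+1$ for $\eps<1/2$. Now apply Theorem \ref{high}(b)
for $k\ge3n/4$, and Theorem \ref{best}(a) for $1\le k<3n/4$. For fixed $\eps<1/2$
and large $n$, we obtain
\[
\min_AT(A,k,\eps)=\Theta(n-k+1),\qquad1\le k\le n,
\]
and almost every $A_\alpha$ attains this order for all these $k$ at once.\\

\noindent
2. For fixed $k<1$, take a source with two atoms, of masses $1-\eta$ and $\eta$. If
$T\le(1-\delta)n/h(\eta)$, then with probability $1-o(1)$ the inputs fall in a set
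of at most $2^{(1-\delta/2)n}$ sequences. So no function of them is close to uniform
on $n$ bits. On the other hand, the ratio between the bound of part (c) and
$n/h(\eta)$ stays bounded for $0<\eta<1/2$ and tends to $1$ as $\eta\to0$. Thus, the
optimal convergence time is $\Theta(n/h(\eta))$, and its leading constant is that of
$n/h(\eta)$ as $k\to0$. In this limit, linearity and the absence of extra memory cost
nothing to first order. We do not determine the constant for a fixed $k>0$.\\

\noindent{\it Proof of Theorem \ref{best}.}
For $u\in F$, let $\wt_T(u)$ be the number of $i$, $0\le i<T$, with
$\Tr(u\alpha^i)=1$. Since $\Pr\{V\ne0\}\ge\eta$, eq.\ (\ref{basic}) and Jensen's
inequality give
\begin{equation}
\label{perw}
|\hP_T(w)|^2\le\exp\{-2\eta\,\E[\wt_T(wV)\,|\,V\ne0]\}
\le\E\big[e^{-2\eta\,\wt_T(wV)}\,\big|\,V\ne0\big].
\end{equation}
For each $v\ne0$, the map $w\mapsto wv$ permutes the nonzero elements of $F$.
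Therefore,
\begin{equation}
\label{enum}
4d_T^2\le\sum_{u\ne0}e^{-2\eta\,\wt_T(u)} .
\end{equation}
A weight enumerator plays a similar role in \cite{DG92}, for a single noisy bit.
Here one enumerator controls all sources.

{\it Part (a).} Call $\alpha\ne0$ {\it good} if it has degree $n$ and
$\wt_{2n}(u)\ge n/5$ for every $u\ne0$. We count the exceptions as in Wozencraft's
argument (see \cite{Justesen72}). At most $2^{n/2+1}$ elements are zero or have
degree below $n$. Let $\alpha$ and $\alpha'$ have degree $n$, with minimal
polynomials $f$ and $f'$. Suppose that the sequences $\Tr(u\alpha^i)$ and
$\Tr(u'\alpha'^i)$, with $u\ne0$, agree for $0\le i<2n$. Their difference satisfies
the recurrence with polynomial $ff'$, of order $2n$, and so it vanishes identically.
The common sequence is nonzero and is annihilated by both $f$ and $f'$, which forces
$f=f'$. Each word of length $2n$ and weight below $n/5$ thus excludes at most $n$
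elements $\alpha$. There are at most $2^{2nh(1/10)}\le2^{0.94n}$ such words.

Let $\alpha$ be good. The block of $2n$ terms that starts at time $t$ is the initial
block for $u\alpha^t$. Hence $\wt_{2nJ}(u)\ge nJ/5$ for $u\ne0$, and (\ref{enum})
gives $4d_{2nJ}^2\le2^ne^{-2\eta nJ/5}$. This is at most $\eps^2$ for
$J=\lceil5(n\ln2+2\ln(1/\eps))/(2\eta n)\rceil$, which proves (a).

{\it Part (b).} Let $m$ be a power of $3$ with $\log N<N/m\le3\log N$. Let $r$ be the
least even integer that is at least $N/m$, and put $n=rm$. Then $n=(1+o(1))N$,
$r=\Theta(\log n)$ and $m\le2^r$. As $r$ is even, two thirds of the nonzero elements
of $K=\F_{2^r}$ are not cubes. By the count above, for large $N$ one of these, say
$\beta$, is good in $K$. Exhaustive search finds it in time $2^{O(r)}$.

If $\beta$ is not a cube in $K$ and $m$ is a power of $3$, then $x^m-\beta$ is
irreducible over $K$ \cite[Chapter VI, Theorem 9.1]{Lang02}. A root $\alpha$ thus has
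degree $n$ over $\F_2$. Its minimal polynomial is $f_\beta(x^m)$, where $f_\beta$ is
that of $\beta$, and it has at most $r+1$ terms. Let $A$ be the matrix of $A_\alpha$
in the basis $1,\alpha,\ldots,\alpha^{n-1}$.

The map $u\mapsto(u_s)_{0\le s<m}$, where $u_s=\Tr_{F/K}(u\alpha^s)$, is a bijection
from $F$ to $K^m$, and
\[
\Tr_{F/\F_2}(u\alpha^{s+mi})=\Tr_{K/\F_2}(u_s\beta^i).
\]
For $T=2nJ$, the word of $u$ is thus an interleaving of $m$ words of length $2rJ$,
and the $s$--th of them has weight at least $rJ/5$ unless $u_s=0$. By (\ref{enum}),
\[
4d_T^2\le\big(1+2^re^{-2\eta rJ/5}\big)^m-1\le\exp\{4^re^{-2\eta rJ/5}\}-1 .
\]
This is at most $4\eps^2$ once $J\ge(5/\eta)[\ln2+\ln(1/\eps)/r]$, which proves (b).

{\it Part (c).} Here $\eta<1/2$. Put
\[
m=\left\lceil\frac{n}{\log(e/(4\eta))}\right\rceil,\qquad
T_1=\lceil m/\eta\rceil,\qquad T=T_1+2n,
\]
and let $\alpha$ be good.

The distributions with all masses at most $1-\eta$ form a polytope. Its extreme
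points have two atoms, of masses $1-\eta$ and $\eta$. We may therefore write
$X_i=U_i+b_iY_i$ for $0\le i<T_1$, where the pairs $(U_i,Y_i)$ are i.i.d., $Y_i\ne0$,
and the $b_i$ are independent Bernoulli($\eta$) bits, independent of these pairs.

Define $\lambda$ by $e^{-2\lambda}=1-2\eta$, so that $\lambda>\eta$. Throw a
Poisson($\lambda T_1$) number of balls independently and uniformly into the cells
$0,\ldots,T_1-1$. The parities of the cell counts are independent Bernoulli($\eta$)
bits, and we take them to be the $b_i$. Since $m\le\eta T_1$, there are at least $m$
balls with probability $1-o(1)$.

Condition on such a number of balls, on the cells of all balls but the first $m$, and
on all the pairs $(U_i,Y_i)$. Up to a translation, $S_T$ is then
\[
\sum_{l=1}^m\alpha^{I_l}Y_{I_l}+\sum_{i=T_1}^{T-1}\alpha^iX_i ,
\]
where the $I_l$ are independent uniform cells. At a frequency $w\ne0$, the first sum
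has Fourier coefficient $\beta_w^m$, where
\[
\beta_w=\frac1{T_1}\sum_{i<T_1}(-1)^{\Tr(w\alpha^iY_i)} .
\]
By (\ref{perw}) and the goodness of $\alpha$, the squared coefficient of the second
sum is at most $e^{-2\eta n/5}$. Convexity of the total variation distance,
(\ref{std}) and the Cauchy--Schwarz inequality now give
\begin{equation}
\label{cond}
d_T\le o(1)+\frac12\Big(e^{-2\eta n/5}\sum_{w\ne0}\E\beta_w^{2m}\Big)^{1/2},
\end{equation}
where the $o(1)$ term depends on neither $P$ nor $\alpha$.

It remains to bound the sum uniformly in $P$. For $\mu\in[-1,1]$, let $g(\mu)$ be the
moment of order $2m$ of the average of $T_1$ i.i.d.\ signs with mean $\mu$. Expanding
the power gives
\begin{equation}
\label{gdef}
g(\mu)=\E\mu^R,
\end{equation}
where $R$ is the number of cells hit an odd number of times when $2m$ balls are thrown
into $T_1$ cells. As $R$ is even, $g$ is convex and non--negative.

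We use a theorem of Hoeffding \cite[Theorem 3]{Hoeffding56}: among sums of a given
number of independent Bernoulli variables with a given total mean, the binomial one
maximizes the expectation of every convex function. It gives
$\E\beta_w^{2m}\le g(\E\beta_w)$. Let
\[
b(u)=\frac1{T_1}\sum_{i<T_1}(-1)^{\Tr(u\alpha^i)} .
\]
The $Y_i$ are identically distributed, so $\E\beta_w=\E\,b(wY_0)$. By Jensen's
inequality and the fact that $Y_0\ne0$,
\[
\sum_{w\ne0}\E\beta_w^{2m}\le\E\sum_{w\ne0}g(b(wY_0))
\le\sum_{u\in F}g(b(u))=:\Phi(\alpha).
\]
The quantity $\Phi(\alpha)$ does not depend on $P$. In the Appendix, we prove that
\begin{equation}
\label{moment}
2^{-n}\sum_{\alpha\in F}\Phi(\alpha)\le2^{n+1}\left(\frac{4m}{eT_1}\right)^m+T_1 .
\end{equation}
By the choice of $m$ and $T_1$, the right--hand side is at most $T_1+2$. By Markov's
inequality, $\Phi(\alpha)\le n(T_1+2)=O(n^2)$ for all but a fraction $1/n$ of the
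elements $\alpha$. For every good $\alpha$ with this property, (\ref{cond}) tends to
zero uniformly in $P$. This proves (c). $\Box$

\section*{VI. Side Information}

We close with the case where an adversary observes a variable $Z_t$ correlated with
each input. Let the pairs $(X_t,Z_t)$ be i.i.d.\ over a finite alphabet, and assume
that $\E\max_xP(x|Z)\le2^{-k}$. Replace $d_T$ by the expected distance from uniform
of the conditional distribution of $S_T$, given all the $Z_t$.

Let $V=X-X'$, where $X$ and $X'$ are now conditionally i.i.d.\ given $Z$. The bound
(\ref{coset}) remains true. The expected squared Fourier coefficient of the
conditional distribution of $S_T$ factors over time, and its $i$--th factor is
$1-\E\psi(\langle w,A^iV\rangle)$. So (\ref{basic}) holds for this expectation, and
by the Cauchy--Schwarz inequality, so does the first bound in (\ref{std}). The proofs
of Corollary \ref{cor}(a),(b) and of Theorem \ref{best}(a),(b) use the source only
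through these facts. Hence these four statements hold unchanged, and a fixed public
matrix performs privacy amplification, without a seed, for all such sources at once.

In this setting, the order $n/\eta$ of Theorem \ref{best}(a) is optimal for fixed
$k<1$ as well. Let $X$ be uniform on two points, and let $Z$ reveal $X$ with
probability $1-2\eta$ and be an erasure otherwise. Then $\E\max_xP(x|Z)=2^{-k}$, and
only about $2\eta T$ input bits remain hidden. At least $(1-o(1))n/(2\eta)$ steps are
therefore needed.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

{\it Proof of eq.\ (\ref{moment}).}
The first step is the root counting behind the powering construction of
\cite{AGHP92}. Draw $R$ as in (\ref{gdef}) and, independently, uniform indices
$I_1,I_2,\ldots$ from $\{0,\ldots,T_1-1\}$. Let
\[
Q(x)=\sum_{l=1}^Rx^{I_l}\in\F_2[x],
\]
with coefficients $Q_0,\ldots,Q_{T_1-1}$. By (\ref{gdef}), every word
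$c\in\F_2^{T_1}$ satisfies
\begin{equation}
\label{gc}
g\Big(\frac1{T_1}\sum_{i<T_1}(-1)^{c_i}\Big)=\E(-1)^{\sum_ic_iQ_i}.
\end{equation}
Taking $c_i=\Tr(u\alpha^i)$ and summing over $u\in F$, we get
\[
\Phi(\alpha)=\E\sum_{u\in F}(-1)^{\Tr(uQ(\alpha))}=2^n\Pr\{Q(\alpha)=0\}.
\]
A nonzero $Q$ has fewer than $T_1$ roots. Consequently,
\begin{equation}
\label{roots}
2^{-n}\sum_{\alpha\in F}\Phi(\alpha)\le2^n\Pr\{Q=0\}+T_1 .
\end{equation}

Averaging (\ref{gc}) over a uniform word $c$ gives $\Pr\{Q=0\}=\E\xi^{2m}$, where
$\xi$ is generated in two stages. First, $\mu$ is the average of $T_1$ independent
fair signs. Then, given $\mu$, the variable $\xi$ is the average of $T_1$ i.i.d.\
signs with mean $\mu$. A sign $\sigma$ of any mean satisfies
$\E e^{t(\sigma-\E\sigma)}\le e^{t^2/2}$. Applying this in both stages gives, for all
real $t$,
\[
\E e^{t\xi}\le e^{t^2/(2T_1)}\,\E e^{t\mu}\le e^{t^2/T_1}.
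\]
For $t>0$ and all real $x$, we have $x^{2m}\le[2m/(et)]^{2m}(e^{tx}+e^{-tx})$. With
$t=\sqrt{mT_1}$, it follows that
\[
\Pr\{Q=0\}\le\left(\frac{4m}{e^2T_1}\right)^m\cdot2e^m
=2\left(\frac{4m}{eT_1}\right)^m .
\]
Substituting this into (\ref{roots}) yields (\ref{moment}). $\Box$

\end{document}
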